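\documentclass[twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage[margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\asim}{\rightsquigarrow}
\newcommand{\bisim}{\leftrightsquigarrow}
\newcommand{\OTP}{\mathrm{OTP}}

\begin{document}

\title[Lindstr\"om theorems without asimulations]{Lindstr\"om theorems for intuitionistic first-order logic\\ without asimulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Olkhovikov, Badia and Zoghifard characterized intuitionistic first-order logic by compactness, the Tarski union property and preservation under asimulations, and asked whether the union property can be replaced by another natural condition. We show that the omitting types theorem is such a condition. We also give a characterization in which asimulations are not assumed at all: among the logics with a countable syntax in which truth is hereditary, intuitionistic first-order logic is maximal with respect to compactness and the Tarski--Vaught test. Two further characterizations, by completeness and by omitting uncountable types, do without compactness. The results hold with and without equality, and also for the logic of constant domains, for which they yield the weak Beth property.

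\bigskip

\emph{Math subject classification:} Primary 03C95; Secondary 03B20, 03B55.
\end{abstract}

\maketitle

\section{Introduction}

Lindstr\"om found several ways of singling out classical first-order logic among its extensions. It is maximal with respect to the L\"owenheim--Skolem theorem together with either compactness or completeness \cite{lin}, with respect to compactness and the Tarski union property \cite{lin2}, and with respect to omitting uncountable types \cite{lin4}. Much of the appeal of these theorems is that their hypotheses are general principles of model theory. Invariance under back-and-forth systems is a consequence of these principles, and does not have to be assumed.

For logics with Kripke semantics the situation has been different. The Lindstr\"om theorems for modal and guarded logics \cite{vanB,vbtcv,otto,enqvist,zopo}, for intuitionistic propositional logic \cite{baok}, and the recent general theorem of \cite{haot} all assume invariance under a notion of simulation designed for the logic in question. For intuitionistic first-order logic this notion is Olkhovikov's asimulation \cite{o1}. Olkhovikov, Badia and Zoghifard \cite{obz} proved that each of six standard intuitionistic first-order logics is maximal with respect to compactness, the Tarski union property (TUP) and preservation under asimulations. As their main open problem they asked for other characterizations, and in particular for a natural condition to take the place of TUP.

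We solve this problem by showing that TUP can be replaced by the omitting types theorem. We then show that the hypothesis on asimulations can be removed as well. Consider logics with a countable syntax in which the truth of a sentence at a world depends only on the future of that world and persists into it. This is the basic principle of Kripke's semantics. Among such logics, \emph{no proper extension of a standard intuitionistic logic is compact and satisfies the Tarski--Vaught test for elementary submodels}. Thus one familiar property, the one behind the downward L\"owenheim--Skolem theorem, replaces both TUP and asimulations. If truth is invariant under ordinary p-morphisms, then the omitting types theorem gives three more characterizations: in combination with compactness, with completeness, and with its own uncountable version. The last two assume relativization, as in the classical case.

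The main step is a theorem which does not involve compactness: in a hereditary logic, the Tarski--Vaught test \emph{implies} preservation under asimulations, and so does omitting types together with invariance under p-morphisms. Invariance under p-morphisms is not enough by itself, even for first-order definable sentences; this gap is behind the failure of interpolation and of Beth's theorem for constant domains \cite{mou,obeth}. The proof is by grafting. Whenever there is an asimulation from a world $w$ to a world $v$, we attach a copy of the future of $v$ above $w$, and we iterate. In the resulting model, preservation under asimulations is an instance of heredity, and the original model turns out to be an elementary submodel of it.

We use several known devices. The predicates naming worlds and objects are those of \cite{baok,obz}. Omitting types theorems for Kripke models, in other forms, can be found in \cite{markovic,bapo}, and our supports are a semantic counterpart of the nested contexts used for infinitary modal rules \cite{goldblatt}. The idea of getting compactness from uncountable omitting types is Lindstr\"om's \cite{lin4}; see \cite{caio} for a $[0,1]$-valued version. The treatment of completeness combines the argument of \cite{lin} with the finite axiomatization method of Kleene, Craig and Vaught \cite{kleene,crva}.

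Section \ref{S:Prel} recalls the standard logics, p-morphisms and asimulations. Section \ref{S:Abstract} defines abstract logics and the properties that we need. The main result is formulated and proven in Section \ref{S:main}. Section \ref{S:sharp} shows that its hypotheses are needed and derives the weak Beth property for the logic of constant domains. Section \ref{S:conclusion} lists some remaining questions.

\section{The standard intuitionistic logics}\label{S:Prel}

\subsection{Preliminaries}

We use the semantics of \cite{obz}. A signature $\Theta$ consists of predicate letters of positive arity and constants. A \emph{$\Theta$-model} $\M=\langle W,\leq,\mathfrak A,\mathbb H\rangle$ consists of a non-empty poset of worlds, classical $\Theta$-structures $\mathfrak A_w$ with non-empty disjoint domains $A_w$, and homomorphisms $\mathbb H_{wv}:\mathfrak A_w\to\mathfrak A_v$ for $w\leq v$, called \emph{transitions}, such that $\mathbb H_{ww}=id$ and $\mathbb H_{vu}\circ\mathbb H_{wv}=\mathbb H_{wu}$. We let an object of $A_w$ stand also for its images at later worlds. Formulas are evaluated by Kripke's clauses, and the equality symbol $\equiv$, if present, denotes identity on each $A_w$.

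Let $In$, $Su$ and $Bi$ be the classes of models in which all transitions are injective, surjective and bijective, respectively. The family $StIL$ of \emph{standard intuitionistic logics} consists of the equality-free logics $\mathsf{IL}$ of all models and $\mathsf{CD}$ of $Su$, and the logics with equality $\mathsf{IL}^\equiv$, $\mathsf{In}^\equiv$, $\mathsf{CD}^\equiv$, $\mathsf{Bi}^\equiv$ of all models, $In$, $Su$ and $Bi$. \emph{We fix $\St\in StIL$}, and write $S(\Theta)$ for its set of $\Theta$-sentences and $\K$ for its class of models. From now on all models, including submodels, are members of $\K$.

A \emph{submodel} is given by a set of worlds with the induced order and by substructures of the $\mathfrak A_w$ closed under the transitions between these worlds. The \emph{cone} $[\M,w]$ is the restriction of $\M$ to the worlds $v\geq w$. A model is \emph{countable} if it has countably many worlds and objects.

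Free variables are treated as fresh constants, and \emph{terms} are constants or variables. For $\bar a$ in $A_w$, the notation $\M,w\models\varphi(\bar a)$ means that $\varphi(\bar x)$ holds at $w$ in the expansion of $[\M,w]$ which interprets $\bar x$ by $\bar a$. By a fresh \emph{propositional letter} we mean a sentence $\exists xP(x)$ with $P$ fresh. To interpret it by an upward closed set of worlds is to make $P$ full on that set and empty elsewhere.

\subsection{p-morphisms, unravellings and names}

A \emph{p-morphism} from $\M$ to $\N$ consists of a monotone map $f$ on worlds such that every $u\geq f(w)$ equals $f(v)$ for some $v\geq w$, and of surjections $g_w$ from the domain of $w$ onto the domain of $f(w)$. The $g_w$ must commute with transitions, respect constants, and preserve and reflect the atomic formulas of $\St$. Thus they are isomorphisms if $\St$ has equality. A p-morphism is a \emph{weak isomorphism} if $f$ is an order isomorphism.

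For finite $\Theta$, let $x\approx y$ be $x\equiv y$ if $\St$ has equality. Otherwise let it be the conjunction of the formulas $\forall\bar z\bar z'(P(\bar z,x,\bar z')\leftrightarrow P(\bar z,y,\bar z'))$ over all $P\in\Theta$ and all argument places. Factoring a $\Theta$-model by $\approx$ is a weak isomorphism onto a model in which $\approx$ defines identity.

The \emph{unravelling} $\M^{un}$ has as worlds the sequences $(w_0,k_1,w_1,\dots,k_n,w_n)$ with $w_0\leq\dots\leq w_n$ and $k_i<\omega$, ordered by extension. Such a sequence carries a copy of $\mathfrak A_{w_n}$, and the transitions are those of $\M$. The projection to $\M$ is a p-morphism. The tags $k_i$ ensure that each immediate successor of a world comes in infinitely many copies.

Let $d$ be a world of a model and let $c\in A_d$. Their \emph{names} are fresh propositional letters $Q^+_d$, $Q^-_d$ and a fresh unary predicate $P_c$, interpreted as follows. The letter $Q^+_d$ is true exactly at the worlds $v\geq d$, and $Q^-_d$ is false exactly at the worlds $v\leq d$. At $v\geq d$ the predicate $P_c$ holds only of the image of $c$, and elsewhere it is empty. The following sentences are then true at every world:
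\begin{equation}\label{E:names}
(Q^+_e\to Q^-_e)\to Q^-_d\quad(d\leq e),\qquad\qquad Q^+_d\to Q^-_e\quad(d\not\leq e).
\end{equation}
We write $P_{\bar c}(\bar x)$ for $\bigwedge_iP_{c_i}(x_i)$.

\subsection{Asimulations}

\begin{definition}[\cite{o1,obz}]
An \emph{asimulation} on $\M$ is a relation $Z$ between pairs $(w;\bar a)$ and $(v;\bar b)$, where $\bar a$ in $A_w$ and $\bar b$ in $A_v$ have the same length, such that $(w;\bar a)\mathrel Z(v;\bar b)$ implies:
\begin{itemize}
\item (atom) every atomic formula of $\St$ true of $\bar a$ at $w$ is true of $\bar b$ at $v$;
\item (s-back) for every $v'\geq v$ there is $w'\geq w$ with $(w';\bar a)\mathrel Z(v';\bar b)$ and $(v';\bar b)\mathrel Z(w';\bar a)$;
\item (obj-forth) for every $a\in A_w$ there is $b\in A_v$ with $(w;\bar aa)\mathrel Z(v;\bar bb)$;
\item (obj-back) for all $v'\geq v$ and $b\in A_{v'}$ there are $w'\geq w$ and $a\in A_{w'}$ with $(w';\bar aa)\mathrel Z(v';\bar bb)$.
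\end{itemize}
We write $(w;\bar a)\asim(v;\bar b)$ if some asimulation relates these pairs, and use $\bisim$ if this holds in both directions. Worlds of different models are compared in the disjoint union.
\end{definition}

\begin{lemma}\label{L:asim}
The relation $\asim$ is an asimulation, and the following hold.
\begin{enumerate}
\item $\asim$ is transitive, and $(w;\bar a)\asim(v;\bar a)$ whenever $w\leq v$. It is preserved when coordinates are permuted, deleted or repeated in the same way on both sides.
\item If $(w;\bar a)\asim(v;\bar b)$, then every formula of $\St$ true of $\bar a$ at $w$ is true of $\bar b$ at $v$.
\item If $(f,g)$ is a p-morphism, then $(w;\bar a)\bisim(f(w);g_w\bar a)$.
\item If $(w;\bar a)\asim(v;\bar b)$ and $\bar b'$ is in $A_v$, then $(u;\bar a\bar a')\bisim(v;\bar b\bar b')$ for some $u\geq w$ and $\bar a'$ in $A_u$.
\end{enumerate}
\end{lemma}
\begin{proof}
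Unions, composites and rearrangements of asimulations are asimulations. So are the relation of all pairs $((w;\bar a),(v;\bar a))$ with $w\leq v$, and the graph of a p-morphism together with its converse. This gives Parts 1 and 3. Part 2 is an induction on formulas \cite{o1}. For Part 4, apply (obj-back) once for each entry of $\bar b'$ and then (s-back), always with $v'=v$.
\end{proof}

\section{Abstract intuitionistic logics and their properties}\label{S:Abstract}

\subsection{Extensions of a standard logic}

\begin{definition}\label{D:ext}
An \emph{extension} $\LL$ of $\St$ assigns to each signature $\Theta$ a set of sentences $L(\Theta)\supseteq S(\Theta)$, with a truth relation $\M,w\models\varphi$ extending that of $\St$, such that:
\begin{enumerate}[(a)]
\item Each sentence $\varphi$ has a finite signature $\Theta_\varphi$, belongs to $L(\Theta)$ iff $\Theta_\varphi\subseteq\Theta$, and depends for its truth only on the $\Theta_\varphi$-reduct. $\LL$ is closed under bijective renamings of symbols.
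\item $\M,w\models\varphi$ iff $[\M,w],w\models\varphi$, and truth is invariant under weak isomorphisms.
\item $\LL$ is closed under $\wedge,\vee,\to,\exists x,\forall x$, interpreted by Kripke's clauses.
\end{enumerate}
We write $\LL\bowtie\St$ if every sentence of $\LL$ is equivalent to a sentence of $\St$ in the same signature.
\end{definition}

These are the abstract intuitionistic logics of \cite{obz} which extend $\St$ and satisfy (b). If $\St$ has equality, the second half of (b) is just invariance under isomorphisms. If it does not, this clause serves to exclude equality itself. An extension is closed under substitution of terms, since by (b) the formula $\exists\bar x(\bigwedge_i x_i\approx t_i\wedge\varphi(\bar x))$ expresses $\varphi(\bar t)$, where $\approx$ is taken for $\Theta_\varphi$ and $\bar x$ is disjoint from $\bar t$.

We call $\LL$ \emph{countable} if $L(\Theta)$ is countable for finite $\Theta$, and \emph{hereditary} if $\M,w\models\varphi$ and $w\leq v$ imply $\M,v\models\varphi$. It is \emph{invariant under p-morphisms} if $w$ and $f(w)$ always satisfy the same sentences. It is \emph{preserved under asimulations} if, whenever $w\asim v$, every sentence true at $w$ is true at $v$. By Lemma \ref{L:asim}, preservation under asimulations implies heredity, invariance under p-morphisms, and (b). So Definition \ref{D:ext} covers every logic to which the theorem of \cite{obz} applies.

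\subsection{Compactness, completeness and the Tarski--Vaught test}

A \emph{theory} is a pair $T=(\Gamma,\Delta)$ of sets of sentences. It holds at a world if all of $\Gamma$ is true and all of $\Delta$ is false there. For a unary $U$ outside a finite signature $\Theta$, let $Sort(U)$ be the conjunction of $\exists xU(x)$, $\forall x(U(x)\vee\neg U(x))$ and $U(c)$ for the constants $c\in\Theta$. If $Sort(U)$ holds at $w$, then restricting the domains of $[\M,w]$ to $U$ gives a $\Theta$-model in $\K$, called the \emph{$U$-part}.

\begin{definition}
Let $\LL$ be an extension of $\St$.
\begin{itemize}
\item $\LL$ is \textbf{countably compact} iff every countable theory whose finite parts are satisfiable is itself satisfiable.
\item $\LL$ is \textbf{axiomatizable} iff, for all finite $\Theta$ and all $\alpha,\beta\in L(\Theta)$, the set of $\chi\in S(\Theta)$ such that $\alpha\wedge\chi\to\beta$ is valid is recursively enumerable.
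\item $\LL$ \textbf{relativizes} iff, for all finite $\Theta$, $\varphi\in L(\Theta)$ and $U\notin\Theta$, there is $\varphi^U\in L(\Theta\cup\{U\})$ which, at any world satisfying $Sort(U)$, is true iff $\varphi$ is true there in the $U$-part.
\end{itemize}
\end{definition}

Every logic with an effective syntax and a completeness theorem is axiomatizable in this sense. The next definition is the test of \cite{tava}, read in Kripke models.

\begin{definition}\label{D:TV}
A submodel $\M$ of $\N$ is \emph{witness-closed} in $\N$ iff the following hold for all worlds $w$ of $\M$, all $\bar a$ in $A_w$, and all formulas $\varphi,\psi$ of $\LL$, evaluated in $\N$:
\begin{enumerate}[(i)]
\item if $\exists y\varphi(\bar a,y)$ is true at $w$, then $\varphi(\bar a,b)$ is true at $w$ for some $b\in A_w$;
\item if $\forall\bar y(\varphi(\bar a,\bar y)\to\psi(\bar a,\bar y))$ is false at $w$, where $\bar y$ may be empty, then there are $v\geq w$ in $\M$ and $\bar b$ in $A_v$ such that $\varphi(\bar a,\bar b)$ is true and $\psi(\bar a,\bar b)$ is false at $v$.
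\end{enumerate}
Here $A_w$ and $A_v$ are the domains of $\M$. The logic $\LL$ has the \textbf{Tarski--Vaught property (TVP)} iff every witness-closed submodel is elementary, that is, $\M,w\models\varphi(\bar a)\Leftrightarrow\N,w\models\varphi(\bar a)$ for all $w,\bar a$ in $\M$ and all $\varphi$.
\end{definition}

\subsection{Omitting types}

Since Boolean negation is not available, types are made of sequents. A \emph{type} $\Sigma(\bar x)$ is a set of expressions $\varphi(\bar x)\Rightarrow\psi(\bar x)$, where $\varphi,\psi$ are formulas of $\LL$ and $\bar x$ is a finite, possibly empty, tuple. A tuple $\bar a$ \emph{violates} such a sequent at $w$ if $\varphi(\bar a)$ is true and $\psi(\bar a)$ is false at $w$. It \emph{realizes} $\Sigma$ at $w$ if it violates no member of $\Sigma$ there. A model \emph{omits} $\Sigma$ if no tuple realizes $\Sigma$ at any world.

Classically a type can be omitted unless a small amount of information about a tuple forces the tuple to realize it. In a Kripke model this information may also concern earlier worlds.

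\begin{definition}\label{D:condition}
A \emph{condition} $p$ in the signature $\Theta$ consists of a tree $D$ of finite sequences, with root $r$, and, for each $d\in D$, a set $X_d$ of variables and a theory $(\Gamma_d,\Delta_d)$ in $\Theta\cup X_d$. We require $X_d\cap X_e=X_{d\wedge e}$, where $d\wedge e$ is the longest common initial segment. The \emph{size} of $p$ is the total number of its nodes, variables and formulas.

A \emph{realization} of $p$ over a theory $T$ consists of a model, a monotone map $d\mapsto w_d$ into its worlds, and assignments $X_d\to A_{w_d}$ commuting with the transitions, such that $T$ holds at $w_r$ and each $(\Gamma_d,\Delta_d)$ holds at $w_d$. If there is one, $p$ is \emph{consistent with} $T$.

A \emph{support} of $\Sigma(\bar x)$ over $T$ is a condition consistent with $T$ whose tree is a finite chain with last node $d$, together with a tuple $\bar t$ of terms of $\Theta\cup X_d$, such that in every realization over $T$ the value of $\bar t$ realizes $\Sigma$ at $w_d$.
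\end{definition}

\begin{definition}\label{D:OTP}
Let $\lambda\in\{\omega,\omega_1\}$. The logic $\LL$ has the \textbf{omitting types property} $\OTP_\lambda$ iff the following holds in all signatures of size at most $\lambda$. Given a satisfiable theory $T$ of size at most $\lambda$, and at most $\lambda$ types, each of size at most $\lambda$ and without a support of size less than $\lambda$ over $T$, there is a model of $T$ omitting all of these types.
\end{definition}

For models with one world, these are the classical countable and uncountable omitting types theorems \cite[Section 2.2]{ck}.

\section{The main result}\label{S:main}

\subsection{The main result formulated}

\begin{lemma}\label{L:properties}
$\St$ is countable, hereditary, invariant under p-morphisms, compact for theories of every size, and axiomatizable. It relativizes, and it has TVP, $\OTP_\omega$ and $\OTP_{\omega_1}$.
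\end{lemma}
\begin{proof}
Heredity and invariance follow from Lemma \ref{L:asim}. The class $\K$ is recursively axiomatized in a classical language with sorts for worlds and objects, and $\St$ translates effectively into that language. This gives compactness and axiomatizability. To relativize, restrict the quantifiers to $U$. TVP is proved by induction on formulas, using (i) for $\exists$ and (ii) for $\to$ and $\forall$. The omitting types properties then follow from Proposition \ref{P:henkin} below.
\end{proof}

Our main theorem says that each of four selections from this list determines $\St$.

\begin{theorem}\label{T:main}
Let $\St\in StIL$ and let $\LL$ be a countable hereditary extension of $\St$. The following are equivalent:
\begin{enumerate}
\item $\LL\bowtie\St$.
\item $\LL$ is countably compact and has TVP.
\item $\LL$ is invariant under p-morphisms, has $\OTP_\omega$, and is countably compact.
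\item $\LL$ is invariant under p-morphisms, has $\OTP_\omega$, relativizes, and is axiomatizable.
\item $\LL$ is invariant under p-morphisms, has $\OTP_\omega$ and $\OTP_{\omega_1}$, and relativizes.
\end{enumerate}
If $\LL$ is preserved under asimulations, then each of \textup{(3)--(5)} implies \textup{(1)} even when $\LL$ is not countable.
\end{theorem}

The last clause shows that the theorem of \cite{obz} remains true, in its full generality, with $\OTP_\omega$ in place of TUP. The key to the rest is the following theorem.

\begin{theorem}\label{T:asim}
Let $\LL$ be a countable hereditary extension of $\St$. Assume that either
\begin{enumerate}[\upshape(I)]
\item $\LL$ has TVP, or
\item $\LL$ is invariant under p-morphisms and has $\OTP_\omega$.
\end{enumerate}
Then $\LL$ is preserved under asimulations.
\end{theorem}

\subsection{The Tarski--Vaught test and omitting types}

We first relate the two properties to each other.

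\begin{proposition}\label{P:henkin}
Let $\lambda\in\{\omega,\omega_1\}$. Let $\LL$ be a countable extension of $\St$ which is invariant under p-morphisms, has TVP, and is compact for theories of size at most $\lambda$. Then $\LL$ has $\OTP_\lambda$.
\end{proposition}
\begin{proof}
Let $\Theta$, $T$ and the types be as in Definition \ref{D:OTP}. A \emph{finite part} of a condition is obtained by keeping a finite subtree, finitely many variables, and finitely many formulas in these variables.

\emph{Claim.} Let $p$ be a condition of size at most $\lambda$ whose finite parts are consistent with $T$. Then $p$ has a realization over $T$ in which $d\mapsto w_d$ is an order embedding.

Take fresh symbols $Q^\pm_d$ for the nodes and $P_x$ for the variables of $p$. Extend $T$ by declaring $Q^-_r$ false, and by declaring true $Q^+_r$, the sentences \eqref{E:names}, and
\begin{align*}
&Q^+_d\to\exists yP_x(y)&&(x\in X_d),\\
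&\forall\bar x(Q^+_d\wedge P_{\bar x}(\bar x)\to\varphi(\bar x)\vee Q^-_d)&&(\varphi(\bar x)\in\Gamma_d),\\
&\forall\bar x(Q^+_d\wedge P_{\bar x}(\bar x)\wedge\varphi(\bar x)\to Q^-_d)&&(\varphi(\bar x)\in\Delta_d).
\end{align*}
Finitely many of these sentences concern only a finite part of $p$. Realize that part over $T$ and lift the realization to the unravelling, sending distinct children of a node to distinct immediate successors. Interpret $Q^\pm_d$ as the names of $w_d$, and $P_x$ as the name of the value of $x$ at the least node $d$ with $x\in X_d$. This satisfies the sentences in question. By compactness, the whole theory holds at a world $w_r$ of some model. Using \eqref{E:names}, choose worlds $w_d$ recursively along the tree so that $Q^+_d$ is true and $Q^-_d$ is false at $w_d$. By \eqref{E:names} again, $w_d\leq w_e$ implies $d\leq e$. Give each variable $x$, at its least node, a value satisfying $P_x$. This proves the Claim.

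We now build a continuous increasing sequence of $\lambda$ conditions, each of size less than $\lambda$ and consistent with $T$. The first has one node and one variable, and the Claim takes care of limit stages. If $\K\subseteq Su$, every new variable is put into $X_r$, which is possible because every object has a preimage at $w_r$. By the usual bookkeeping we arrange that the union $p$ satisfies, for all nodes $d$:
\begin{enumerate}[(a)]
\item every sentence of $L(\Theta\cup X_d)$ is in $\Gamma_d\cup\Delta_d$;
\item if $\exists y\varphi(y)\in\Gamma_d$, then $\varphi(z)\in\Gamma_d$ for some $z\in X_d$;
\item if $\forall\bar y(\varphi(\bar y)\to\psi(\bar y))\in\Delta_d$, then $\varphi(\bar z)\in\Gamma_e$ and $\psi(\bar z)\in\Delta_e$ for some child $e$ of $d$ and some $\bar z$ in $X_e$;
\item for each given type $\Sigma(\bar x)$ and all terms $\bar t$ of $\Theta\cup X_d$ there is $(\varphi\Rightarrow\psi)\in\Sigma$ with $\varphi(\bar t)\in\Gamma_d$ and $\psi(\bar t)\in\Delta_d$.
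\end{enumerate}
An instance of (a), (b) or (c) is met by consulting a realization of the current condition $q$. Consider an instance of (d). For each finite part $q'$ of $q$ and each node $e\neq r$ of $q'$ define, from the leaves downwards and with all data taken from $q'$,
\[
\theta^{q'}_e:=\forall\bar y\Big(\bigwedge\Gamma_e\to\bigvee\Delta_e\vee\bigvee\{\theta^{q'}_{e'}\mid e'\text{ is a child of }e\}\Big),
\]
where $\bar y$ lists the variables whose least node is $e$. This formula is false at a world, under an assignment, iff the part of $q'$ from $e$ upwards can be realized above that world. Restrict $q$ to the chain of nodes $\leq d$, and for each $e\not\leq d$ whose parent is on the chain add all the $\theta^{q'}_e$ to the set $\Delta$ of the parent. The resulting condition $q^d$ has size less than $\lambda$ and is consistent with $T$. Since $(q^d,\bar t)$ is not a support, some realization of $q^d$ over $T$ makes $\bar t$ violate a member $\varphi\Rightarrow\psi$ of $\Sigma$ at $w_d$. Add $\varphi(\bar t)$ to $\Gamma_d$ and $\psi(\bar t)$ to $\Delta_d$ in $q$. The realization of $q^d$ can be completed to a realization of any finite part of the new condition. By the Claim, the new condition is consistent with $T$.

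Finally, realize $p$ in a model $\N$ as in the Claim. The worlds $w_d$, with the values of the terms of $\Theta\cup X_d$ as domains, form a submodel $\M\in\K$. By (a)--(c) it is witness-closed, and hence elementary. So $T$ holds at $w_r$ in $\M$, and $\M$ omits the types by (d).
\end{proof}

In the opposite direction, omitting types yields a form of TVP in which names are allowed.

\begin{lemma}\label{L:named}
Let $\LL$ be countable and invariant under p-morphisms, and let it have $\OTP_\omega$. Let $\Theta$ be finite, let $\M$ be a countable submodel of a $\Theta$-model $\N$, and let $\N^*$ be the expansion of $\N$ by the names of all worlds and objects of $\M$. If $\M$, with the induced structure, is witness-closed in $\N^*$, then every world $r$ of $\M$ satisfies the same sentences of $L(\Theta)$ in $\M$ and in $\N$.
\end{lemma}
\begin{proof}
Passing to cones, assume that $r$ is the least world of $\M$. Let $T$ consist of all sentences of $\LL$ true, and all those false, at $r$ in $\N^*$. It is countable. We show that
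\[
\Sigma(x):=\{P_c(x)\Rightarrow Q^-_d\mid d\text{ is a world of }\M,\ c\in A_d\}
\]
has no finite support over $T$. Let $p$ be a finite condition consistent with $T$, on a chain $0<\dots<n$. Let $\bar y_i$ list the variables whose least node is $i$. Put $\chi_{n+1}:=\bot$ and
\[
\chi_i:=\forall\bar y_i\Big(\bigwedge\Gamma_i\to\bigvee\Delta_i\vee\chi_{i+1}\Big)\quad(0<i\leq n),\qquad
\chi_0:=\forall\bar y_0\Big(\bigwedge\Gamma_0\to\bigvee\Delta_0\vee\chi_1\vee Q^-_r\Big).
\]
The sentence $\chi_0$ is false at a world satisfying $T$, hence at $r$ in $\N^*$. Repeated use of Definition \ref{D:TV}(ii) gives a realization of $p$ in $\N^*$ by worlds and objects of $\M$. Its first world refutes $Q^-_r$, so it is $r$, and the realization is over $T$. At its last world $d$, every term denotes some $c\in A_d$ and so violates $P_c(x)\Rightarrow Q^-_d$. Thus $p$ is not a support.

By $\OTP_\omega$, there is a model $\N'$ which omits $\Sigma$ and has a least world $r'$ satisfying $T$. The true sentences of $T$ include \eqref{E:names} and the universal closures of the following formulas, for worlds $d\leq e$ of $\M$ and objects $c\neq c'$ and $\bar c$ in $A_d$:
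\begin{gather*}
P_c(x)\to Q^+_d,\qquad P_c(x)\wedge P_{c'}(x)\to Q^-_d,\\
Q^+_d\to\exists xP_c(x),\qquad P_c(x)\wedge Q^+_e\to P_{\mathbb H_{de}(c)}(x),\\
Q^+_d\to P_c(k)\quad\text{if the constant $k$ denotes $c$ at $d$},\\
Q^+_d\wedge P_{\bar c}(\bar x)\to\theta(\bar x)\quad\text{if $\theta$ is atomic and true of $\bar c$ at $d$},\\
Q^+_d\wedge P_{\bar c}(\bar x)\wedge\theta(\bar x)\to Q^-_d\quad\text{if $\theta$ is atomic and false of $\bar c$ at $d$}.
\end{gather*}
Let $u$ be a world of $\N'$. As $\Sigma$ is omitted, there is a $d$ such that $Q^+_d$ is true and $Q^-_d$ is false at $u$. By \eqref{E:names} this $d=:f(u)$ is unique, $f$ is monotone, and every $e\geq f(u)$ is the image of a world above $u$. Also $f(r')=r$. By the omission of $\Sigma$ and the first displayed line, each object $a$ at $u$ satisfies $P_c$ for exactly one $c=:g_u(a)$ in $A_{f(u)}$. The other lines say that the $g_u$ are onto, commute with transitions, respect constants, and preserve and reflect atomic formulas. So $(f,g)$ is a p-morphism from the $\Theta$-reduct of $\N'$ to $\M$. For $\varphi\in L(\Theta)$ we conclude that $\M,r\models\varphi$ iff $\N',r'\models\varphi$ iff $\N,r\models\varphi$.
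\end{proof}

\subsection{Preservation under asimulations derived}

\begin{proof}[Proof of Theorem \ref{T:asim}]
Let $\Theta$ be finite, let $\chi\in L(\Theta)$, and let $s\asim t$ be worlds of a $\Theta$-model $\M$ with $\M,s\models\chi$. We must show that $\M,t\models\chi$.

\emph{Step 1: reductions.} Close $\{s,t\}$ off, in $\omega$ stages, to a countable submodel. At each stage add an object and the values of the constants at each world chosen so far, images under the transitions between these worlds, and preimages if $\K\subseteq Su$. Add witnesses for the three existential clauses in the definition of asimulation, applied to $\asim$. Add also the witnesses required by Definition \ref{D:TV} for all formulas in $\Theta$ and the names of the worlds and objects chosen so far. There are countably many such formulas. In the resulting submodel we still have $s\asim t$, and the truth values of $\chi$ are unchanged, by TVP in Case (I) and by Lemma \ref{L:named} in Case (II).

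So assume that $\M$ is countable. After factoring by $\approx$, we may assume that $\approx$ defines identity in $\M$. In Case (II) we then replace $\M$ by its unravelling. By Lemma \ref{L:asim}, these changes preserve $s\asim t$. Below, $\asim$ always refers to $\M$.

\emph{Step 2: arrows.} Call $h:A_w\to A_v$ an \emph{arrow} from $w$ to $v$ if $(w;\bar a)\asim(v;h\bar a)$ for all $\bar a$ in $A_w$ and, in case $\K\subseteq Su$, $h$ is onto. Transitions are arrows, and so are composites of arrows. By Lemma \ref{L:asim}.2, an arrow preserves atomic formulas and the formulas $x\approx c$, so it is a homomorphism. If $\K\subseteq In$, it preserves $\neg(x\equiv y)$, so it is injective.

We claim that if $(w;\bar a)\asim(v;\bar b)$, then some arrow from $w$ to $v$ sends $\bar a$ to $\bar b$. By (obj-forth), the related tuples can be extended to include any given $a\in A_w$. If $\K\subseteq Su$, they can also be extended to include any given $b\in A_v$. Indeed, (obj-back) gives $w'\geq w$ and $a'\in A_{w'}$ with $(w';\bar aa')\asim(v;\bar bb)$, and for a preimage $a\in A_w$ of $a'$ we get $(w;\bar aa)\asim(v;\bar bb)$ by Lemma \ref{L:asim}.1. Since the domains are countable, we obtain sequences $(a_i)_{i<\omega}$ and $(b_i)_{i<\omega}$, extending $\bar a$ and $\bar b$, with related initial segments. The first exhausts $A_w$, and the second exhausts $A_v$ if $\K\subseteq Su$. As $\approx$ is preserved, $a_i=a_j$ implies $b_i=b_j$. Hence $a_i\mapsto b_i$ is the desired arrow.

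\emph{Step 3: the grafted model.} The worlds of $\G$ are the sequences
\[
g=(w_0,h_1,w_1,\dots,h_n,w_n),\qquad n\geq0,
\]
where the $w_i$ are worlds of $\M$ and $h_i$ is an arrow from $w_{i-1}$ to some $v_i\leq w_i$. We put $g\leq g'$ iff $g'$ has an initial segment $(w_0,h_1,\dots,w_{n-1},h_n,w'_n)$ with $w_n\leq w'_n$. This is a partial order. The world $g$ carries a copy of $\mathfrak A_{w_n}$. The transition from $g$ to $g'$ is $\mathbb H_{w_nw'_n}$, followed in turn by each further arrow listed in $g'$ and by the transition of $\M$ from its target to the next listed world. These maps compose correctly and they are all arrows, so $\G\in\K$. We identify $\M$ with the submodel of sequences with $n=0$.

Deleting the first $2n$ entries is an isomorphism from $[\G,g]$ onto $[\G,w_n]$. Combining this with Step 2, we get:
\begin{itemize}
\item[$(\dagger)$] If $(z;\bar m)\asim(z';\bar m')$, then the cone of $\G$ at some world above $z$ is isomorphic to $[\G,z']$ by an isomorphism which takes the image of $\bar m$ to $\bar m'$.
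\end{itemize}
The world in question is $(z,h,z')$, for an arrow $h$ with $h\bar m=\bar m'$. In particular, $\G,s\models\chi$ implies $\G,t\models\chi$, by heredity. It remains to show that $\chi$ has the same truth values in $\M$ as in $\G$.

\emph{Step 4: removing the grafts.} Let $\G^*$ be $\G$ in Case (I), and the expansion of $\G$ by the names of the worlds and objects of $\M$ in Case (II). By TVP or by Lemma \ref{L:named}, it suffices to show that $\M$ is witness-closed in $\G^*$. Clause (i) of Definition \ref{D:TV} is trivial, because the worlds of $\M$ have the same domains in $\G$.

For (ii), let $w$ be a world of $\M$, let $\bar a$ be in $A_w$, and suppose that $\varphi(\bar a,\bar b)$ is true and $\psi(\bar a,\bar b)$ is false at a world $g\geq w$ of $\G^*$. If $g$ is in $\M$, we are done. Otherwise $g=(e,h_1,\dots,h_n,w_n)$ with $n\geq1$ and $w\leq e$. Let $h$ be the transition from $e$ to $g$, viewed as an arrow from $e$ to $w_n$.

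Let $F$ be the finite set of worlds $d$ such that a name of $d$, or of an object of $A_d$, occurs in $\varphi$ or $\psi$. Let $\bar c$ list the images in $A_e$ of those objects named in $\varphi$ or $\psi$ which belong to worlds $d\leq e$. In Case (I), both $F$ and $\bar c$ are empty. For a world $z$ of $\M$ and a tuple $\bar m$ in $A_z$ of the length of $\bar c$, let $\G(z,\bar m)$ be the following expansion of $[\G,z]$ to the names occurring in $\varphi$ and $\psi$:
\begin{itemize}
\item $Q^-_d$ is true everywhere;
\item $Q^+_d$ is true everywhere if $d\leq e$, and nowhere otherwise;
\item the name of an object listed in $\bar c$ holds exactly of the images of the corresponding entry of $\bar m$, and the other names of objects are empty.
\end{itemize}
Every world above $g$ has first entry $e$ and lies below no world of $\M$. Hence, in the signature of $\varphi$ and $\psi$, the cone $[\G^*,g]$ is isomorphic to $\G(w_n,h\bar c)$.

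Since $h$ is an arrow, Lemma \ref{L:asim}.4 gives $u\geq e$ in $\M$ and $\bar b'$ in $A_u$ such that
\begin{equation}\label{E:both}
(u;\bar c,\bar a,\bar b')\bisim(w_n;h\bar c,h\bar a,\bar b).
\end{equation}
In Case (II), $\M$ is an unravelling, so $e$ has infinitely many immediate successors with the same projection as $u$. By Parts 1 and 3 of Lemma \ref{L:asim}, any of them can replace $u$ in \eqref{E:both}. We choose one that lies below no member of $F$. Since $\M$ is a forest, a world $d\in F$ then lies below a world of $[\G,u]$ iff $d\leq e$. So in both cases $[\G^*,u]$ is $\G(u,\bar c)$, in the signature of $\varphi$ and $\psi$.

By \eqref{E:both} and $(\dagger)$, each of $\G(u,\bar c)$ and $\G(w_n,h\bar c)$ is isomorphic to a cone of the other, in a way that matches $\bar a,\bar b'$ with $h\bar a,\bar b$. By heredity, these two tuples satisfy the same formulas at the respective least worlds. Therefore $\varphi(\bar a,\bar b')$ is true and $\psi(\bar a,\bar b')$ is false at $u$ in $\G^*$, as required.
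\end{proof}

\subsection{An asimulation built by omitting types}

In this subsection and the next, $\LL$ need not be countable. We use only a small amount of compactness. Call $\LL$ \emph{weakly compact} if, for all finite $\Theta$, all $\alpha,\beta\in L(\Theta)$ and all recursive $\Gamma\subseteq S(\Theta)$, the theory $(\Gamma\cup\{\alpha\},\{\beta\})$ is satisfiable whenever its finite parts are.

\begin{lemma}\label{L:joint}
Let $\LL$ be hereditary and weakly compact, and let it have $\OTP_\omega$. Let $\Theta$ be finite and let $\varphi\in L(\Theta)$ be equivalent to no sentence of $S(\Theta)$. Then, for every finite $\Phi\subseteq S(\Theta)$, some model with a least world has two worlds which agree on $\Phi$ and disagree on $\varphi$.
\end{lemma}
\begin{proof}
Suppose this fails for $\Phi$. If $\St$ has equality, we may assume that $\Phi$ contains all equations between constants. Let $[\M,u]$ and $[\N,v]$ be cones such that $u$ and $v$ agree on $\Phi$. We try to put a new world, with empty predicates, below their disjoint union. If $\K$ is $Su$ or the class of all models, we can take as its domain the product of the domains of $u$ and $v$. If $\K=In$, we can take the set of values of the constants, or one point if there are no constants. If $\K=Bi$ and the two domains have the same size, we can identify them by a bijection respecting the constants. In all these cases $u$ and $v$ must agree on $\varphi$.

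Now suppose that, on a class of pointed models closed under passing to later worlds, $\varphi$ is determined by the truth values of $\Phi$. Then $\varphi$ holds there iff none of finitely many sequents $\gamma_i\Rightarrow\delta_i$ of $S(\Theta)$ is violated. By heredity, $\varphi$ is equivalent on that class to $\bigwedge_i(\gamma_i\to\delta_i)$. For $\K\neq Bi$ this is a contradiction.

Let $\K=Bi$, and let $E_n$ say that there are at least $n$ objects. A pointed model with infinite domain agrees on $\Phi\cup\{\varphi\}\cup\{E_n\mid n<\omega\}$ with one whose domain is countable. To see this, add fresh constants $c_k$ and omit the type $\{x\equiv c_k\Rightarrow\bot\mid k<\omega\}$. It has no finite support, since in a cone an unused constant can be made to denote any object. So $\varphi$ is equivalent to some $\theta_\infty\in S(\Theta)$ on all infinite domains, and to some $\theta_n\in S(\Theta)$ on domains of size $n$. By weak compactness, some $E_k$ implies $\varphi\leftrightarrow\theta_\infty$. Then $\varphi$ is equivalent to $(E_k\wedge\theta_\infty)\vee\bigvee_{0<n<k}(E_n\wedge\neg E_{n+1}\wedge\theta_n)$, again a contradiction.
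\end{proof}

\begin{proposition}\label{P:links}
If an extension $\LL$ of $\St$ is preserved under asimulations, is weakly compact, and has $\OTP_\omega$, then $\LL\bowtie\St$.
\end{proposition}
\begin{proof}
Suppose that $\Theta$ is finite and $\varphi\in L(\Theta)$ is equivalent to no sentence of $S(\Theta)$. We construct an asimulation which does not preserve $\varphi$.

\emph{The theory.} A \emph{link} $e$ of arity $n\geq0$ is a pair of fresh $n$-ary predicates $R_e,B_e$, with the axioms
\begin{equation}\label{E:link}
\forall\bar x(\theta(\bar x)\to B_e(\bar x))\ \vee\ \forall\bar x(R_e(\bar x)\to\theta(\bar x))\qquad(\theta\in S(\Theta\cup\{\bar x\})).
\end{equation}
They say that whatever is true of a tuple refuting $B_e$ is true of every tuple satisfying $R_e$. We generate a countable family of links from one link $o$ of arity $0$. For each link $e$ of arity $n$ and each $k<\omega$, introduce four new \emph{children}: two \emph{partners} $e^1_k,e^2_k$ of arity $n$, and $e^\exists_k,e^\forall_k$ of arity $n+1$. They have the further axioms
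\begin{align}
&\forall\bar x\big((R_{e^2_k}(\bar x)\to B_{e^1_k}(\bar x))\to B_e(\bar x)\big),\label{E:s}\\
&\forall\bar x\big(R_e(\bar x)\to\exists yR_{e^\exists_k}(\bar x,y)\big),\label{E:ex}\\
&\forall\bar x\big(\forall yB_{e^\forall_k}(\bar x,y)\to B_e(\bar x)\big).\label{E:all}
\end{align}
Let $T$ declare all of \eqref{E:link}--\eqref{E:all} true, and the two sentences $\varphi\to B_o$ and $R_o\to\varphi$ false. For each link $e$ consider the types
\begin{align*}
\Sigma^s_e(\bar x)&:=\{\top\Rightarrow R_e(\bar x)\}\cup\{R_{e^1_k}(\bar x)\Rightarrow B_{e^2_k}(\bar x)\mid k<\omega\},\\
\Sigma^\exists_e(\bar x,y)&:=\{B_e(\bar x)\Rightarrow\bot\}\cup\{\top\Rightarrow B_{e^\exists_k}(\bar x,y)\mid k<\omega\},\\
\Sigma^\forall_e(\bar x,y)&:=\{\top\Rightarrow R_e(\bar x)\}\cup\{R_{e^\forall_k}(\bar x,y)\Rightarrow\bot\mid k<\omega\}.
\end{align*}
The \emph{default} interpretation of a link $e^1_k$ or $e^\forall_k$ makes both of its predicates empty, and that of $e^2_k$ or $e^\exists_k$ makes both of them full. Children so interpreted satisfy their axioms \eqref{E:link}--\eqref{E:all}, however $e$ is interpreted. Call a finite set $F$ of links \emph{closed} if it contains $o$ and is closed under parents and partners. Let $T_F$ be the part of $T$ that mentions only links in $F$. Then every model of $T_F$ expands, by defaults, to a model of $T$.

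\emph{$T$ is satisfiable.} By weak compactness, it suffices to satisfy $T_{\{o\}}$ with \eqref{E:link} restricted to a finite set $\Phi$. Take the model and the two worlds given by Lemma \ref{L:joint}. Interpret $R_o$ by the conjunction of the members of $\Phi$ true at these worlds, and $B_o$ by the disjunction of the remaining members.

\emph{The types have no finite supports.} Let $\Sigma$ be one of the three types of $e$. Let $p$ be a finite condition on a chain, realized over $T$ in a model $\M$, so that the value of $\bar t$ realizes $\Sigma$ at the last world $w$. Choose a closed $F$ containing $e$ and all links occurring in $p$, and a $k$ such that no child of $e$ with index $k$ is in $F$. Let $F'$ be $F$ together with $e^1_k$ and $e^2_k$, or with $e^\exists_k$, or with $e^\forall_k$, according to the kind of $\Sigma$. Let $p'$ extend $p$ by requiring $\bar t$ to violate the sequent of $\Sigma$ with index $k$ at the last node. It suffices to realize $p'$ over $T_{F'}$.

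Treat the variables of the first node as constants. Then the existence of a realization of $p'$ starting at a given world is expressed by the truth of one sentence and the falsity of another, built like the $\chi_i$ in Lemma \ref{L:named}. So by weak compactness we may restrict the axioms \eqref{E:link} of the new links to a finite set $\Phi$ of formulas. Let $\gamma$ be the conjunction of the members of $\Phi$ true of $\bar t$ at $w$, and $\delta$ the disjunction of the others. In $\M$, reinterpret the predicate $R$ of each new link by $\gamma$ and its predicate $B$ by $\delta$. Then $T_F$ still holds, $p'$ is realized, and the new links satisfy \eqref{E:link} for $\theta\in\Phi$. The one remaining axiom follows from \eqref{E:link} for $e$:
\begin{itemize}
\item For $\Sigma^s_e$, take $\theta:=\gamma\to\delta$. At $w$ we have a tuple satisfying $R_e$ and refuting $\theta$. So the first disjunct of \eqref{E:link} holds, and this is \eqref{E:s}.
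\item For $\Sigma^\exists_e$, take $\theta:=\exists y\gamma$. At $w$ we have a tuple satisfying $\theta$ and refuting $B_e$. So the second disjunct holds, and this is \eqref{E:ex}.
\item For $\Sigma^\forall_e$, take $\theta:=\forall y\delta$. At $w$ we have a tuple satisfying $R_e$ and refuting $\theta$. So the first disjunct holds, and this is \eqref{E:all}.
\end{itemize}

\emph{The asimulation.} By $\OTP_\omega$, there is a model $\N$ which omits all the types and satisfies $T$ at its least world. Put $(u;\bar a)\mathrel Z(v;\bar b)$ iff, for some link $e$, $B_e(\bar a)$ is false at $u$ and $R_e(\bar b)$ is true at $v$. We check that $Z$ is an asimulation on the $\Theta$-reduct of $\N$. Let $e$ witness $(u;\bar a)\mathrel Z(v;\bar b)$.

Clause (atom) follows from \eqref{E:link}.

For (s-back), let $v'\geq v$. As $\Sigma^s_e$ is omitted, there is a $k$ such that $R_{e^1_k}(\bar b)$ is true and $B_{e^2_k}(\bar b)$ is false at $v'$. By \eqref{E:s}, there is $u'\geq u$ at which $R_{e^2_k}(\bar a)$ is true and $B_{e^1_k}(\bar a)$ is false. The two partners relate $(u';\bar a)$ and $(v';\bar b)$ in the two directions.

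For (obj-forth), let $a$ be an object at $u$. As $\Sigma^\exists_e$ is omitted, some $B_{e^\exists_k}(\bar a,a)$ is false at $u$. By \eqref{E:ex}, $R_{e^\exists_k}(\bar b,b)$ is true at $v$ for some $b$.

For (obj-back), let $b$ be an object at $v'\geq v$. As $\Sigma^\forall_e$ is omitted, some $R_{e^\forall_k}(\bar b,b)$ is true at $v'$. By \eqref{E:all}, $B_{e^\forall_k}(\bar a,a)$ is false at some $u'\geq u$ for some $a$.

Finally, $T$ provides a world $u$ where $\varphi$ is true and $B_o$ is false, and a world $v$ where $R_o$ is true and $\varphi$ is false. Then $u\mathrel Zv$, contradicting preservation under asimulations.
\end{proof}

\subsection{Two sources of weak compactness}

\begin{lemma}\label{L:weak}
Let $\LL$ be an extension of $\St$ which relativizes and is invariant under p-morphisms. If $\LL$ has $\OTP_{\omega_1}$, or is axiomatizable, then $\LL$ is weakly compact.
\end{lemma}
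\begin{proof}
Let $\Theta$ be finite and let $(\theta_n)_{n<\omega}$ be a recursive sequence in $S(\Theta)$. Suppose that $(\{\theta_n\mid n<\omega\}\cup\{\alpha\},\{\beta\})$ is unsatisfiable, while for each $m$ there is a model $\M_m$ whose least world satisfies $\alpha,\theta_0,\dots,\theta_m$ and refutes $\beta$.

\emph{Case 1: $\LL$ has $\OTP_{\omega_1}$.} Let $i$ range over the natural numbers and the countable limit ordinals. Take disjoint copies $\Theta^i\cup\{U^i\}$ of $\Theta\cup\{U\}$, and write $\psi^i$ for the copy of $\psi^U$. Take propositional letters $p_\xi$ for $\xi<\omega_1$, and for each limit $\delta<\omega_1$ an increasing sequence $(\delta_n)_{n<\omega}$ cofinal in $\delta$. Let $T$ declare every $\beta^i$ false, and the following sentences true:
\[
Sort(U^i),\qquad\alpha^i,\qquad\theta^m_n\quad(n\leq m<\omega),\qquad p_\xi\to\theta^\delta_n\quad(\delta_n\leq\xi<\delta).
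\]
To satisfy $T$, take the product of the posets of the $\M_m$. Give the world $(u_m)_{m<\omega}$ the disjoint union of the domains of the $u_m$, and interpret the $m$-th copy on the $m$-th summand. This model is in $\K$, and the projection of its $U^m$-part to $\M_m$ is a p-morphism. Interpret each limit copy like the copy $0$, and make all $p_\xi$ false. Then $T$ holds at the least world.

For $\eta<\omega_1$, the type $\Sigma_\eta:=\{p_\xi\Rightarrow\bot\mid\eta<\xi<\omega_1\}$ has no countable support. Indeed, given a realization over $T$ of a countable condition, choose $\zeta<\omega_1$ above $\eta$, $\omega$, and all indices of symbols in the condition. Make $p_\zeta$ true everywhere and all later $p_\xi$ false everywhere. For each limit $\delta>\zeta$, interpret the copy $\delta$ like a copy $m<\omega$ with $\delta_m>\zeta$. Then $T$ still holds, the condition is still realized, and no world realizes $\Sigma_\eta$.

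Hence $T$ holds at a world where unboundedly many $p_\xi$ are true. Let $\delta$ be the supremum of the first $\omega$ of these $\xi$. Then every $\theta^\delta_n$ is true at that world, so the $U^\delta$-part satisfies the original theory, a contradiction.

\emph{Case 2: $\LL$ is axiomatizable.} Let $c_0,\dots,c_{l-1}$ be the constants of $\Theta$. We write formulas with numerical indices in place of terms. Such a formula is evaluated at a sequence $s$ of objects: the index $i$ denotes $s(i)$, and a quantifier evaluates its scope at the sequences $x^\frown s$. Each $\theta_n$ can be effectively written in this way, with the first $l$ entries of $s$ standing for the constants.

Let $J=\bigcup_nJ_n$ be a recursively enumerable non-recursive set, where $J_n$ is the part enumerated in $n$ steps. Let $Ax(e,j)$ mean that $j$ codes some $\theta_n$ with $e\notin J_n$. This relation is recursively enumerable, and so are the finitely many relations $Atom_P$, $Imp$, $All,\dots$ which describe how codes of formulas are built up. By \cite{smullyan}, there is a finite set of universal Horn sentences in these relations, the relations $Zero$ and $Suc$, and auxiliary ones, which is true in $\omega$ and implies every true instance of the relations from the true instances of $Zero$ and $Suc$.

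Add predicates $N$ for numbers, $F$ for sequences, and $Cons$, $Val$, $Sat$. Let $\chi$ be the conjunction of $Sort(U)$, of the Horn sentences restricted to $N$, and of the universal closures of
\begin{gather*}
\exists i(N(i)\wedge Zero(i)),\qquad N(i)\to\exists j(N(j)\wedge Suc(i,j)),\\
\exists sF(s),\qquad U(x)\wedge F(s)\to\exists s'(F(s')\wedge Cons(x,s,s')),\\
Cons(x,s,s')\wedge Zero(i)\to Val(s',i,x),\\
Cons(x,s,s')\wedge Val(s,i,y)\wedge Suc(i,j)\to Val(s',j,y),\\
\textstyle Atom_P(j,\bar\imath)\wedge\bigwedge_kVal(s,i_k,x_k)\to(Sat(j,s)\leftrightarrow P(\bar x)),\\
Imp(j,j',j'')\wedge F(s)\to\big(Sat(j,s)\leftrightarrow(Sat(j',s)\to Sat(j'',s))\big),\\
All(j,j')\wedge F(s)\to\big(Sat(j,s)\leftrightarrow\forall xs'(U(x)\wedge F(s')\wedge Cons(x,s,s')\to Sat(j',s'))\big),
\end{gather*}
together with the analogous clauses for $\bot,\wedge,\vee,\exists$. Here $P$ ranges over the predicates of $\Theta$, and $\equiv$ if present. Let $Num_e(z)$ say that $z$ is reached from a zero in $e$ successor steps, and let $\chi_e$ be the conjunction of $\chi$ with
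\[
\forall zjs\Big(Num_e(z)\wedge Ax(z,j)\wedge F(s)\wedge\bigwedge_{k<l}\exists i(Num_k(i)\wedge Val(s,i,c_k))\to Sat(j,s)\Big).
\]

Suppose that $\chi_e$ holds at $w$. Choose at $w$ a zero in $N$ and a chain of successors in $N$, and identify these objects with the natural numbers. All true instances of the arithmetical relations hold of them. An induction on $\theta$ shows the following at every world above $w$. If $F(s)$ holds, and $U(a_i)$ and $Val(s,i,a_i)$ hold for all $i<k$, and $\theta$ refers only to the first $k$ entries, then $Sat(\ulcorner\theta\urcorner,s)$ holds iff $\bar a$ satisfies $\theta$ in the $U$-part. In the quantifier steps one uses that for each $x\in U$ some $s'\in F$ satisfies $Cons(x,s,s')$, and that every such $s'$ has the values $x,a_0,\dots,a_{k-1}$. A sequence with the values $c_0,\dots,c_{l-1}$ exists at $w$. So the $U$-part satisfies $\theta_n$ whenever $e\notin J_n$. Consequently $\alpha^U\wedge\chi_e\to\beta^U$ is valid if $e\notin J$.

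Conversely, let $e\in J_m$. Replace each domain $A_v$ of $\M_m$ by the disjoint union of $A_v$, $\omega$ and $A_v^\omega$. Let the transitions act identically on $\omega$ and coordinatewise on sequences. The resulting model is in $\K$. With the intended interpretations of the new predicates, its least world satisfies $\alpha^U\wedge\chi_e$ and refutes $\beta^U$.

Thus $\alpha^U\wedge\chi_e\to\beta^U$ is valid iff $e\notin J$. Since $\chi_e$ is computable from $e$, the complement of $J$ is recursively enumerable, a contradiction.
\end{proof}

\subsection{The main result proven}

\begin{proof}[Proof of Theorem \ref{T:main}]
All the properties in (2)--(5) depend only on expressive power, so (1) implies them by Lemma \ref{L:properties}.

Assume (2). By Theorem \ref{T:asim}, $\LL$ is preserved under asimulations, and hence invariant under p-morphisms. By Proposition \ref{P:henkin} it has $\OTP_\omega$. So (3) holds.

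Assume one of (3)--(5). By Theorem \ref{T:asim}, $\LL$ is preserved under asimulations; this is the only use of countability in these implications. Moreover, $\LL$ is weakly compact, trivially under (3) and by Lemma \ref{L:weak} under (4) or (5). Proposition \ref{P:links} now gives (1).
\end{proof}

\section{The role of the hypotheses, and an application}\label{S:sharp}

\begin{example}[Heredity is needed]
Let $\St^\sim$ be the closure of $\St$ under Boolean negation $\sim$. All of Lemma \ref{L:properties} except heredity holds for $\St^\sim$: invariance and TVP by induction on formulas, and the rest as before. So $\St^\sim$ is a proper countable extension satisfying (2)--(5).
\end{example}

\begin{example}[The L\"owenheim--Skolem property is not enough]
Let $\LL$ consist of the hereditary sentences of $\St^\sim$. It relativizes and is invariant under p-morphisms. By translation into classical logic it is compact and axiomatizable, and every model in a countable signature has a countable elementary submodel. It contains the sentence $\chi:=\top\to\exists y(P(y)\wedge{\sim}Q(y))$, which expresses the property used in \cite{mou,obeth}.

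Let $\N$ have constant domain $\omega$. Its worlds are the pairs of extensions $Q\subseteq P\subseteq\omega$ with $Q$ and $\omega\setminus P$ infinite, ordered by inclusion. Let $\M$ be its restriction to the worlds where $P\setminus Q$ is infinite. Relate a pair $(w;\bar a)$ of either model to a pair $(v;\bar b)$ of the other if $\bar a\mapsto\bar b$ is a bijection preserving $P$ and $Q$. This is an asimulation: for (s-back) change $w$ on $\bar a$ only, for (obj-forth) answer a new object by a new element of $Q$, and for (obj-back) answer it by a new element outside $P$. But $\chi$ is true throughout $\M$, and false in $\N$ wherever $P=Q$. So $\LL$ is a proper extension of $\St$, and it has neither TVP nor $\OTP_\omega$.
\end{example}

\begin{example}[Compactness is needed in (2)]
Countable fragments of infinitary intuitionistic logic \cite{na} that are closed under subformulas are hereditary and have TVP, by induction on formulas. They can express, for instance, that two objects are joined by a finite path.
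\end{example}

\begin{example}[Invariance is needed in (3)--(5)]
Add to $\St$ a sentence $\nu$ which is true at $w$ iff there is no infinite descending chain of worlds above $w$. This gives a countable hereditary extension which relativizes. Given a model and an upward closed set $V$ of its worlds, unravel the model and replace each world whose projection is outside $V$ by a chain of copies ordered like the non-negative rationals. In this p-morphic preimage, $\nu$ is true exactly over $V$. So, as regards satisfiability, supports and omission, $\nu$ behaves like a free propositional letter. The extension is therefore compact and axiomatizable, and has both omitting types properties. It is proper, since $\nu$ is not invariant under p-morphisms.
\end{example}

A characterization that does not assume preservation under asimulations can be applied to logics for which preservation is not known in advance. Here is an instance. The logic $\mathsf{CD}$ has neither interpolation \cite{mou} nor the Beth property \cite{obeth}. Nevertheless, those implicit definitions which have a solution in every model can be made explicit.

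\begin{corollary}[Weak Beth property]
Let $\St\in StIL$, let $\Theta$ be a finite signature without constants, let $R\notin\Theta$ be a predicate letter, and let $\Gamma\subseteq S(\Theta\cup\{R\})$. Suppose that every $\Theta$-model in $\K$ has exactly one expansion in which $\Gamma$ is true at all worlds. Then there is a $\Theta$-formula of $\St$ which defines $R$ in all these expansions.
\end{corollary}
\begin{proof}
For each renaming $\rho$ of $\Theta$, add to $\St$ a predicate $R_\rho$, interpreted by the unique expansion of the $\rho(\Theta)$-reduct. Call the resulting logic $\LL$. The pullback of a model of $\Gamma$ along a p-morphism is a model of $\Gamma$. By uniqueness, $\LL$ is invariant under p-morphisms, so it is a countable hereditary extension of $\St$.

A theory of $\LL$ is satisfiable iff it is satisfiable in $\St$, with the $R_\rho$ read as ordinary predicates, together with the corresponding copies of $\Gamma$. Hence $\LL$ is compact. Let $\M$ be witness-closed in $\N$. By TVP for $\St$, the restrictions to $\M$ of the relations $R_\rho$ of $\N$ make $\M$ an elementary submodel of the expansion of $\N$. So they satisfy the copies of $\Gamma$, and by uniqueness they are the relations $R_\rho$ of $\M$. Hence $\LL$ has TVP. By Theorem \ref{T:main}, $R(\bar x)$ is equivalent to a formula of $\St$.
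\end{proof}

\section{Conclusion}\label{S:conclusion}

Theorem \ref{T:main} answers the question of \cite{obz} affirmatively for all six standard logics, and Theorem \ref{T:asim} explains where asimulations come from. They need not be postulated, because heredity and the Tarski--Vaught test force a countable logic to respect them. Both theorems also apply to uncountable logics which are unions of countable extensions with the stated properties.

We leave three questions open. Can preservation under asimulations be weakened to heredity and invariance under p-morphisms in the characterization by TUP as well? Does $\OTP_{\omega_1}$ suffice in Theorem \ref{T:main}(5) without $\OTP_\omega$, as it does classically? Finally, is it enough to omit types of the special form considered in \cite{obz}, which only prescribe a set of true and a set of false formulas?

\end{document}
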